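# Serre relations for signed quivers: a short proof of the Grant–Morigi theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grant and Morigi attach a Lie algebra to each signed valued quiver of mutation Dynkin type, and prove that mutation induces explicit isomorphisms between these algebras. We give a short proof, uniform in the type, that uses only textbook Lie theory. Delete a vertex whose root has maximal length. The cycle relations then say that the deleted root vectors are extremal weight vectors for the remaining algebra, so Serre's theorem applies. The same argument shows that one relation per chordless cycle suffices in every type.

## 1. Statements and background

### The Lie algebras

Call an integer $n\times n$ matrix $C$ *positive* if $c_{ii}=2$ and $(d_ic_{ij})$ is symmetric and positive definite for some positive integers $d_i$. Let $V$ be the Euclidean space with basis $\Pi=\{\alpha_1,\dots,\alpha_n\}$ and $(\alpha_i,\alpha_j)=d_ic_{ij}$. Put $\beta^\vee=2\beta/|\beta|^2$, so that $c_{ij}=(\alpha_j,\alpha_i^\vee)$. Let $s_i$ be the reflection in $\alpha_i$, let $W=\langle s_1,\dots,s_n\rangle$, and let $\Phi=W\Pi$.

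The graph $\Gamma$ joins $i\ne j$ when $c_{ij}\neq0$, and this edge carries the sign of $c_{ij}$. A *chordless cycle* is an induced cycle of length at least 3. A *circuit* is a sequence $\beta_1,\dots,\beta_r$ with $\beta_q=\pm\alpha_{i_q}$, where $i_1,\dots,i_r$ runs once around a chordless cycle and
$$(\beta_q,\beta_{q+1})<0\qquad(1\le q<r).$$
It is *admissible* if $\beta_1$ or $\beta_r$ has maximal length among the $\beta_q$.

Write $[x_1,\dots,x_r]=[x_1,[x_2,\dots,x_r]]$. The complex Lie algebra $\mathfrak g(C)$ has generators $h_1,\dots,h_n$ and $e_\beta$ for $\beta\in\pm\Pi$. We abbreviate $e_{\pm\alpha_i}$ to $e_{\pm i}$. The relations are:

- **(R1)** $[h_i,h_j]=0$.
- **(R2)** $[e_i,e_{-i}]=h_i$.
- **(R3)** $[h_i,e_\beta]=(\beta,\alpha_i^\vee)e_\beta$.
- **(R4)** $(\operatorname{ad}e_\beta)^{m+1}e_\gamma=0$ for $\gamma\ne\pm\beta$, where $m=\max\{0,-(\gamma,\beta^\vee)\}$.
- **(R5)** $[e_{\beta_1},\dots,e_{\beta_r}]=0$ for every admissible circuit.

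This is the algebra $\mathfrak g_5(C)$ of [GM]. The cases $\gamma=\pm\beta$ of (R4) follow from (R2) and (R3). On a cycle with two root lengths, the vertices called "long" in [GM] are those with the smaller $d_i$, that is, with the longer *coroot* (see the matrices in [GM, §4.2]). The circuits omitted there are therefore exactly the inadmissible ones.

### Signed mutation

Let $B$ be a matrix over $\mathbb Z[t]/(t^2-1)$ with $d_ib_{ij}=-d_jb_{ji}$. Write $i\to j$ if $b_{ij}$ is positive at $t=1$. The mutation $B'=\mu_kB$ is given by
$$
\begin{aligned}
b'_{ik}&=-tb_{ik},& b'_{ki}&=-tb_{ki}&&\text{if }i\to k,\\
b'_{kj}&=-b_{kj},& b'_{jk}&=-b_{jk}&&\text{if }k\to j,\\
b'_{ij}&=t(b_{ij}+b_{ik}b_{kj}),\quad& b'_{ji}&=t(b_{ji}-b_{jk}b_{ki})\quad&&\text{if }i\to k\to j,
\end{aligned}
$$
with all other entries unchanged. The same $d_i$ serve for $B'$. Mutating twice only multiplies the entries of the arrows at $k$ by $t$, so $\mu_k^4$ is the identity.

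Call $B$ *pure* if its entries lie in $\mathbb Z\cup t\mathbb Z$. Signed valued quivers are the graphical notation for pure matrices. The *Cartan counterpart* $C$ of a pure matrix has $c_{ii}=2$ and
$$c_{ij}=(-1)^au\quad\text{when } i\neq j,\quad b_{ij}=\pm ut^a,\quad u\geq0 .$$
The Lie algebra of the quiver is $\mathfrak g(C)$.

A pure matrix is *Dynkin of type $\Delta$* if replacing each off-diagonal $c_{ij}$ by $-|c_{ij}|$ gives the Cartan matrix of the Dynkin diagram $\Delta$. Any matrix obtained from it by mutations is *mutation Dynkin of type $\Delta$*.

**Theorem 1** (Grant–Morigi). *Let $B$ be mutation Dynkin of type $\Delta$, and let $B'=\mu_kB$. Both are pure, and their Cartan counterparts $C,C'$ are positive. Moreover:*

**(a)** *There is an isomorphism $\varphi_k:\mathfrak g(C')\to\mathfrak g(C)$, given as follows. If there is no arrow $i\to k$ in $B$, then $e'_{\pm i}\mapsto e_{\pm i}$ and $h'_i\mapsto h_i$. If $i\to k$, put $m=|c_{ki}|$ and $\delta=\operatorname{sgn}c_{ki}$. Then, for $\varepsilon=\pm1$,*
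$$
\begin{aligned}
\varphi_k(e'_{\varepsilon i})&=\frac{(-\varepsilon)^m}{m!}(\operatorname{ad}e_{-\delta\varepsilon k})^me_{\varepsilon i},
&\varphi_k(h'_i)&=h_i-c_{ik}h_k,\\
\varphi_k^{-1}(e_{\varepsilon i})&=\frac{(-\varepsilon)^m}{m!}(\operatorname{ad}e'_{\delta\varepsilon k})^me'_{\varepsilon i},\qquad
&\varphi_k^{-1}(h_i)&=h'_i+c_{ik}h'_k.
\end{aligned}
$$

**(b)** *$\mathfrak g(C)$ is the simple Lie algebra of type $\Delta$.*

**(c)** *Let $\rho_k$ be the linear map sending $\alpha_i'$ to $s_k\alpha_i$ if $i\to k$, and to $\alpha_i$ otherwise. Then $\varphi_k$ maps the root space of each $\beta'\in\Phi'$ onto that of $\rho_k\beta'$.*

Part (a) is Theorem A of [GM] in its explicit form, (b) is its corollary, and (c) is Theorem B.

### Previous work

Barot, Kussin and Lenzing [BKL] presented the simply laced semisimple Lie algebras from positive unit forms, using an infinite family of relations. Barot and Rivera [BR] reduced the extra relations to those of chordless cycles. Pérez and Rivera [PR] treated symmetrizable matrices.

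The only earlier proof of Theorem 1 that I know is that of [GM]. It factors $\varphi_k$ into isomorphisms attached to elementary changes of basis. These are quoted from [BR, Propositions 2.6, 2.8] and [PR, Propositions 2.12, 2.14], and $G_2$ is computed separately. The non-simply-laced case is delicate: Grant and Morigi show that four of the relations of [PR] must be dropped in type $F_4$, and they report an apparent error in [PR, Lemma 5.3]. Their proof of purity is a further argument on minimal mutation sequences, which uses the theory of cluster algebras of finite type.

### What is new

We prove all of Theorem 1 from the three textbook facts in §2. No result of [GM], [BKL], [BR] or [PR] is used, nor any result on cluster algebras. We never check one presentation against another, classify cycles, or distinguish Dynkin types.

The main new argument is a direct proof of the following presentation theorem. It is the theorem of [BR, PR], with the relations as corrected in [GM].

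We shall see that $\Phi$ is a root system. Let $\mathfrak s$ be the semisimple Lie algebra with this root system. Identify its Cartan subalgebra with $V_{\mathbb C}$, so that $[v,x]=(\beta,v)x$ for $x$ in the root space $\mathfrak s_\beta$.

**Theorem 2.** *Let $C$ be any positive matrix. Choose $x_{\pm i}\in\mathfrak s_{\pm\alpha_i}$ with $[x_i,x_{-i}]=\alpha_i^\vee$. Then $e_{\pm i}\mapsto x_{\pm i}$, $h_i\mapsto\alpha_i^\vee$ defines an isomorphism $\mathfrak g(C)\to\mathfrak s$.*

The proof also gives a smaller presentation.

**Corollary 3.** *Let $C$ be positive. Given (R1)–(R4), any one relation (R5) for a chordless cycle implies all the others for that cycle.*

Grant and Morigi prove this for simply laced cycles and $C_3$-cycles. For $B_3$- and $F_4$-cycles they need two relations, and they remark that computer calculations suggest one is enough [GM, end of §4.2]. Corollary 3 confirms this.

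## 2. Preliminaries

We use the following standard facts.

**(F1) Roots** [H, §§8.4, 9.4]. If $\beta,\gamma$ are roots and $(\beta,\gamma)<0$, then $\beta+\gamma$ is a root or zero. If $\beta$, $\gamma$ and $\beta+\gamma$ are roots, then $[\mathfrak s_\beta,\mathfrak s_\gamma]=\mathfrak s_{\beta+\gamma}$.

**(F2) Serre's theorem** [H, §§11–12, 18]. Let $\Sigma$ be a basis of a Euclidean space with $(\tau,\sigma^\vee)\in\mathbb Z_{\le0}$ for all distinct $\sigma,\tau\in\Sigma$. Then $\Sigma$ is a base of the root system it generates by reflections. The corresponding semisimple Lie algebra has generators $E_\sigma,F_\sigma,H_\sigma$ and defining relations
$$[H_\sigma,H_\tau]=0,\quad [E_\sigma,F_\sigma]=H_\sigma,\quad [H_\sigma,E_\tau]=(\tau,\sigma^\vee)E_\tau,\quad [H_\sigma,F_\tau]=-(\tau,\sigma^\vee)F_\tau,\tag{S1}$$
$$[E_\sigma,F_\tau]=0\qquad(\sigma\ne\tau),\tag{S2}$$
$$(\operatorname{ad}E_\sigma)^{1-(\tau,\sigma^\vee)}E_\tau=(\operatorname{ad}F_\sigma)^{1-(\tau,\sigma^\vee)}F_\tau=0\qquad(\sigma\ne\tau).\tag{S3}$$

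**(F3) $\mathfrak{sl}_2$-theory** [K, Chapter 3]. Let $e,h,f$ be an $\mathfrak{sl}_2$-triple in a Lie algebra, with $\operatorname{ad}e$ and $\operatorname{ad}f$ locally nilpotent. Its *Tits automorphism* is
$$T=\exp(\operatorname{ad}e)\exp(-\operatorname{ad}f)\exp(\operatorname{ad}e).$$
Let $m\ge0$ be an integer.

- If $[f,x]=0$ and $[h,x]=-mx$, then $(\operatorname{ad}e)^{m+1}x=0$ and $T^{\pm1}x=(\pm\operatorname{ad}e)^mx/m!$.
- If $[e,x]=0$ and $[h,x]=mx$, then $(\operatorname{ad}f)^{m+1}x=0$ and $T^{\pm1}x=(\mp\operatorname{ad}f)^mx/m!$.

Indeed, such an $x\neq0$ generates a copy of $S^m\mathbb C^2$, on which $T$ acts as $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For the triple of a root in a semisimple algebra, $T$ acts on the Cartan subalgebra as the reflection in that root, and permutes the root spaces accordingly.

We also need two elementary lemmas. The parity and root system assertions in the first are known [BGZ, Propositions 1.4, 2.9].

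**Lemma 4.** *Let $C$ be positive.*

1. *For every edge $ij$, we have $|(\alpha_i,\alpha_j)|=\max(d_i,d_j)$.*
2. *Every circuit has $(\beta_1,\beta_r)>0$. Every chordless cycle has an odd number of positive edges.*
3. *$\Phi$ is a reduced root system. A root whose $\alpha_j$-coefficient is $\pm1$ is no longer than $\alpha_j$.*

*Proof.* (1) Positivity gives $c_{ij}c_{ji}<4$, so one of $|c_{ij}|,|c_{ji}|$ equals 1. Now use $|(\alpha_i,\alpha_j)|=d_i|c_{ij}|=d_j|c_{ji}|$.

(2) If $(\beta_1,\beta_r)<0$, then (1) gives, with indices modulo $r$,
$$\tfrac12|\beta_1+\dots+\beta_r|^2=\sum_q d_{i_q}-\sum_q\max(d_{i_q},d_{i_{q+1}})\le0,$$
which is impossible. The parity statement follows, since negating one basis vector changes two signs on the cycle.

(3) The group $W$ preserves the lattices $\mathbb Z\Pi$ and $\mathbb Z\Pi^\vee$, which pair integrally. Thus $\Phi$ is a bounded set of primitive vectors of $\mathbb Z\Pi$, with $\Phi^\vee\subset\mathbb Z\Pi^\vee$. It is stable under its own reflections $ws_iw^{-1}$, so it is a reduced root system. For a root $\beta$ as in the statement, the $\alpha_j^\vee$-coefficient of $\beta^\vee$ is $\pm|\alpha_j|^2/|\beta|^2$, and this must be an integer. ∎

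**Lemma 5.** *Suppose a subalgebra of a semisimple Lie algebra contains the root spaces of $\gamma_1,\dots,\gamma_p$, with repetitions allowed. If $\beta=\sum\gamma_q$ is a root, then the subalgebra contains the root space of $\beta$.*

*Proof.* Since $(\beta,\beta)>0$, some $(\beta,\gamma_q)$ is positive. By (F1), either $\beta=\gamma_q$ or $\beta-\gamma_q$ is a root. In the second case, use induction on $p$ and (F1). ∎

Finally, consider a circuit. By (R4) and Lemma 4(2), $e_{\beta_p}$ and $e_{\beta_q}$ commute whenever $|p-q|\geq2$. Since $[-,e_{\beta_q}]$ is a derivation, it follows that
$$[[e_{\beta_1},\dots,e_{\beta_{q-1}}],e_{\beta_q}]=[e_{\beta_1},\dots,e_{\beta_q}]\qquad(2\le q\le r).\tag{1}$$

## 3. Proof of Theorem 2

### Step 1. The map exists and is onto

Relations (R1)–(R3) clearly hold in $\mathfrak s$. The left side of (R4) has weight $\gamma+(m+1)\beta$. This is longer than $\gamma$, because
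$$|\gamma+(m+1)\beta|^2-|\gamma|^2=(m+1)\,|\beta|^2\,\bigl(m+1+(\gamma,\beta^\vee)\bigr)>0.$$

For (R5), let $\lambda$ be an end of the circuit of maximal length. By Lemma 4(1) and (2), its inner products with its two neighbours on the cycle cancel. So the weight $\sum\beta_q$ is $\lambda$ plus a nonzero vector orthogonal to $\lambda$, and is longer than $\lambda$.

By Lemma 4(3), neither of these nonzero weights is a root. Hence (R4) and (R5) hold in $\mathfrak s$. The resulting homomorphism is onto by Lemma 5, since every root is a sum of elements of $\pm\Pi$.

It remains to show that $\dim\mathfrak g(C)\le\dim\mathfrak s$. We use induction on $n$, the case $n=0$ being trivial.

### Step 2. Delete a vertex

Fix $k$ with $d_k$ maximal. We shall need (R5) only for circuits that avoid $k$ or end at $k$. Let $L$ be the algebra defined by (R1)–(R4) and these relations. There are surjections $L\to\mathfrak g(C)\to\mathfrak s$, and we shall prove that $\dim L\le\dim\mathfrak s$.

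The $h_i$ are linearly independent in $L$, since their images in $\mathfrak s$ are. Identify their span with $V_{\mathbb C}$ by $h_i=\alpha_i^\vee$.

Let $C^\circ$ be $C$ with row and column $k$ deleted. By induction, $\mathfrak g(C^\circ)$ is semisimple, and its root system $\Phi^\circ\subset\Phi$ is generated by $\Pi\setminus\{\alpha_k\}$. The natural map $\mathfrak g(C^\circ)\to L$ is injective on the Cartan subalgebra, hence injective. Call its image $\mathfrak l$. Vectors orthogonal to $\Phi^\circ$ centralize $\mathfrak l$ by (R3), so
$$[v,x]=(\beta,v)x\qquad(v\in V,\ x\in\mathfrak l_\beta).\tag{2}$$

Each $\operatorname{ad}e_{\pm i}$ is nilpotent on the generators, hence locally nilpotent on $L$. So the Tits automorphisms $T_i$ of $L$ are defined. For $i\ne k$ they satisfy $T_i\mathfrak l_\beta=\mathfrak l_{s_i\beta}$. Every root vector of $\mathfrak l$ is therefore the image of a multiple of some $e_i$ under an automorphism of $L$. Consequently, *every root vector of $\mathfrak l$ acts locally nilpotently on $L$.*

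### Step 3. The deleted root vectors are extremal

**Claim.** *Let $\lambda=\pm\alpha_k$. If $\beta\in\Phi^\circ$ and $(\beta,\lambda)\ge0$, then $[\mathfrak l_\beta,e_\lambda]=0$.*

Let $M$ be the additive monoid generated by the roots $\gamma\in\Phi^\circ$ with $[\mathfrak l_\gamma,e_\lambda]=0$. By Lemma 5, applied to the centralizer of $e_\lambda$ in $\mathfrak l$, it suffices to show that $\beta\in M$.

For each neighbour $i$ of $k$, choose $a_i=\pm\alpha_i$ with $(a_i,\lambda)>0$. Then $(a_i,\lambda)=d_k$, by Lemma 4(1). We show that $M$ contains:

1. $\pm\alpha_z$, for each $z\ne k$ not adjacent to $k$;
2. $a_i$, for each neighbour $i$ of $k$;
3. $a_i-a_j$, for any two neighbours $i,j$ of $k$ in the same component of $\Gamma\setminus k$.

The first two are instances of (R4). For the third, take a shortest path from $i$ to $j$ in $\Gamma\setminus k$. By cutting it at the neighbours of $k$ and adding the resulting differences, we may assume that no interior vertex is adjacent to $k$. The path and $k$ then form a chordless cycle.

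Choose signs along this cycle to get a circuit $\beta_1,\dots,\beta_r$ that starts at $i$ and has $\beta_r=\lambda$. It is admissible because $d_k$ is maximal. We have $\beta_{r-1}=-a_j$, and Lemma 4(2) gives $\beta_1=a_i$.

For $q<r-1$ we have $(\beta_q,\beta_{q+1}+\dots+\beta_{r-1})=(\beta_q,\beta_{q+1})<0$. By (F1), the sum $\gamma=\beta_1+\dots+\beta_{r-1}$ is therefore a root of $\mathfrak l$, and $[e_{\beta_1},\dots,e_{\beta_{r-1}}]$ spans $\mathfrak l_\gamma$. By equation (1), the relation (R5) for this circuit says exactly that
$$[\mathfrak l_\gamma,e_\lambda]=0.\tag{3}$$
Thus $\gamma\in M$. Adding $-\beta_2,\dots,-\beta_{r-2}$, which are of the first kind, gives $a_i-a_j\in M$.

Now let $\beta$ be as in the Claim. It is supported on one component of $\Gamma\setminus k$, because the $s_i$ with $i\ne k$ preserve the span of each component. Write
$$\beta=\sum_i m_ia_i+\sum_z m_z\alpha_z$$
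with integer coefficients. Then $d_k\sum_i m_i=(\beta,\lambda)\ge0$. So each occurrence of a term $-a_j$ can be paired with its own occurrence of a term $a_i$. This writes $\beta$ as a sum of elements of the three kinds, and proves the Claim.

### Step 4. Apply Serre's theorem

Choose a Weyl chamber of $\Phi^\circ$ whose closure contains the orthogonal projection of $-\alpha_k$. Its base $\Sigma^\circ$ satisfies $(\sigma,\alpha_k)\le0$ for all $\sigma\in\Sigma^\circ$. So $\Sigma=\Sigma^\circ\cup\{\alpha_k\}\subset\Phi$ is a basis of $V$ as in (F2).

For $\sigma\in\Sigma^\circ$, take Chevalley generators $E_\sigma,F_\sigma,H_\sigma=\sigma^\vee$ of $\mathfrak l$. For $\sigma=\alpha_k$, take $e_k,e_{-k},h_k$. Together these elements generate $L$, and they satisfy Serre's relations:

- (S1) follows from (R1)–(R3), equation (2) and the choice of generators.
- (S2) holds within $\mathfrak l$. The remaining cases are $[F_\sigma,e_k]=[E_\sigma,e_{-k}]=0$ for $\sigma\in\Sigma^\circ$, and these follow from the Claim.
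- (S3) follows from (S1), (S2) and (F3), by the local nilpotence in Step 2.

Hence $L$ is a quotient of a semisimple Lie algebra of rank $n$ whose roots lie in $\Phi$. So $\dim L\le n+|\Phi|=\dim\mathfrak s$, and both maps $L\to\mathfrak g(C)\to\mathfrak s$ are isomorphisms. ∎

## 4. Mutation is a change of basis

Call $B$ *good* if it is pure, its Cartan counterpart is positive, and all its chordless cycles are cyclically oriented. The next lemma is a signed form of results of Barot, Geiss and Zelevinsky [BGZ, Theorem 1.2, Proposition 3.2]. The change of basis is that of Parsons [P] and Barot–Marsh [BM]. We give a direct proof.

**Lemma 6.** *If $B$ is good, then so is $B'=\mu_kB$. Moreover $d_ic'_{ij}=(\alpha_i',\alpha_j')$ for all $i,j$, where $\alpha_i'=s_k\alpha_i$ if $i\to k$ in $B$, and $\alpha'_i=\alpha_i$ otherwise.*

*Proof.* Suppose $i\to k\to j$ in $B$. Write $b_{ik}b_{kj}=pt^a$ with $p>0$, so that $c_{ik}c_{kj}=(-1)^ap$. If $i$ and $j$ are adjacent, the triangle $ikj$ is oriented, and the product of its signs is positive by Lemma 4(2). So, whether or not they are adjacent,
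$$b_{ij}=-ut^a,\qquad c_{ij}=(-1)^au\qquad\text{for some }u\ge0.$$
Lemma 4(1) gives
$$d_ip=\frac{\max(d_i,d_k)\max(d_k,d_j)}{d_k}\ge\max(d_i,d_j)\ge d_iu.$$
Therefore
$$b'_{ij}=(p-u)t^{a+1},\qquad c'_{ij}=(-1)^{a+1}(p-u)=c_{ij}-c_{ik}c_{kj}.$$
It follows that $B'$ is pure. Also $c'_{ik}=-c_{ik}$ whenever $i\to k$. No entries of $C$ change except these and their transposes.

On the other hand, $(\alpha'_i,\alpha'_j)$ equals $d_i(c_{ij}-c_{ik}c_{kj})$ if exactly one of $i,j$ has an arrow to $k$, and equals $d_ic_{ij}$ otherwise. This proves the stated formula. The $\alpha_i'$ form a basis, so $C'$ is positive.

The computation also describes the new arrows. Those at $k$ are reversed. The only other changes concern pairs with $i\to k\to j$ in $B$, and for these:

> $(*)$ An edge $ij$ is directed $j\to i$ if present in $B$, and $i\to j$ if present in $B'$. It is present in at least one of them. If it is present in both, its two signs are opposite.

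Let $Z$ be a chordless cycle of $B'$. We must show that it is oriented.

*Suppose $k\in Z$.* If $k$ were a source or sink of $Z$, the same vertices would form a non-oriented chordless cycle of $B$. So $Z$ contains a path $j\to k\to i$. If $Z$ is a triangle, it is oriented by $(*)$. Otherwise $(*)$ gives an arrow $j\to i$ in $B$, and replacing the path by this arrow gives a chordless cycle of $B$. That cycle is oriented, hence so is $Z$.

*Suppose $k\notin Z$,* and let $k$ have $\ell$ neighbours on $Z$. If $\ell\le1$, then $Z$ is unchanged by the mutation, so it is oriented.

If $\ell=2$ and the two neighbours are adjacent, they form a triangle with $k$ in $B'$. By the first case it is oriented, say $j\to k\to i\to j$. The edge $ij$ is absent from $B$: otherwise $Z$ would be chordless for both $C$ and $C'$ with exactly one sign changed, contrary to Lemma 4(2). Replacing $i\to j$ by $i\to k\to j$ thus gives a chordless cycle of $B$, so $Z$ is oriented.

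In every other case, the neighbours of $k$ cut $Z$ into $\ell$ arcs, each forming a chordless cycle with $k$ in $B'$. These cycles are oriented by the first case. So the arrows between $k$ and $Z$ alternate in direction, and $\ell$ is even. Each of the $\ell$ cycles has an odd number of positive edges. Adding these numbers counts the edges at $k$ twice, so $Z$ has an even number of positive edges. This contradicts Lemma 4(2). ∎

## 5. Proof of Theorem 1

The graph of a Dynkin matrix is a tree, so its edge signs can be changed at will by negating basis vectors. Such a matrix is therefore good, and its basis $\Pi$ is, up to signs, a simple system of type $\Delta$. By Lemma 6, every mutation Dynkin matrix is good. This proves purity and positivity.

Lemma 6 also says that $\rho_k$ is an isometry. Use it to identify $V'$ with $V$. Then $\Pi'\subset\Phi$. Since $\alpha_k'=\alpha_k$, we also have $\Pi\subset\Phi'$, and so $\Phi'=\Phi$. The root system thus has type $\Delta$ throughout the mutation class, and Theorem 2 gives (b).

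Identify $\mathfrak g(C)$ with $\mathfrak s$ by Theorem 2, and let $T$ be the Tits automorphism of $e_k,h_k,e_{-k}$. Put $\delta_i=\operatorname{sgn}c_{ki}$ if $i\to k$, and $\delta_i=0$ otherwise. The elements $T^{\delta_i}e_{\pm i}$ lie in $\mathfrak s_{\pm\alpha_i'}$, and their bracket is $T^{\delta_i}h_i=(\alpha_i')^\vee$. Theorem 2, applied to $C'$, now says that
$$\varphi_k(e'_{\pm i})=T^{\delta_i}e_{\pm i},\qquad\varphi_k(h_i')=T^{\delta_i}h_i$$
defines an isomorphism. It restricts to $\rho_k$ on the Cartan subalgebras, which gives (c).

It remains to read off the formulas in (a). Let $i\to k$, with $m$ and $\delta=\delta_i$ as in the statement. The vector $e_{\varepsilon i}$ has $h_k$-weight $\delta\varepsilon m$, and it commutes with $e_{\delta\varepsilon k}$ by (R4). Hence (F3) gives
$$T^\delta e_{\varepsilon i}=\frac{(-\varepsilon)^m}{m!}(\operatorname{ad}e_{-\delta\varepsilon k})^me_{\varepsilon i},\qquad T^\delta h_i=h_i-c_{ik}h_k.$$

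Let $T'$ be the Tits automorphism of $e_k',h_k',e_{-k}'$. Then $\varphi_kT'=T\varphi_k$, so $\varphi_k^{-1}$ sends $e_{\varepsilon i}$ to $(T')^{-\delta}e'_{\varepsilon i}$ and $h_i$ to $(T')^{-\delta}h'_i$. Since $c'_{ki}=-c_{ki}$ and $c'_{ik}=-c_{ik}$, the same computation gives the formulas for the inverse. ∎

## 6. Proof of Corollary 3

It suffices to work with the generators belonging to the cycle, so assume that $\Gamma$ is that cycle. Let $K$ be the algebra defined by (R1)–(R4) and the relation (R5) for one admissible circuit $\beta_1,\dots,\beta_r$.

Iterating equation (1) shows that reversing a circuit changes its bracket at most by a sign. We may therefore assume that $\beta_r=\lambda=\pm\alpha_k$ has maximal length. No cycle avoids $k$, so Step 2 of §3 applies to $K$ unchanged.

Put $\gamma=\beta_1+\dots+\beta_{r-1}$, which is orthogonal to $\lambda$ by Step 1. As in equation (3), the given relation says that $[\mathfrak l_\gamma,e_\lambda]=0$. Apply (F3) with $m=0$ to the triple of $\gamma$, and then to the triple of $\lambda$. This gives first $[\mathfrak l_{-\gamma},e_\lambda]=0$, and then $[\mathfrak l_{\pm\gamma},e_{-\lambda}]=0$.

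These four equations are the relations (R5) for the four circuits ending at $k$, namely
$$\pm(\beta_1,\dots,\beta_{r-1},\lambda)\quad\text{and}\quad\pm(\beta_{r-1},\dots,\beta_1,-\lambda).$$
So $K$ satisfies the defining relations of the algebra $L$ of §3. We proved there that $L=\mathfrak g(C)$, so all the relations (R5) hold in $K$. ∎
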